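\documentclass[12pt]{article}
\usepackage[a4paper,text={16.8cm,22.4cm}]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\un}{\times10^{-3}\GeV^2}
\newcommand{\vev}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Predicting the $\tau\to K\pi\nu_\tau$ branching ratios\\ from $e^+e^-$ data, and consequences for $V_{us}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The best available prediction of the $\tau\to K\pi\nu_\tau$ branching ratios extrapolates the $K_{\ell3}$ form factor to the $K^*$ peak. For the sum of the two charge modes it gives $(1.327\pm0.048)\%$. We derive a more precise prediction that needs no extrapolation. It rests on a finite-energy sum rule for the 27-plet part of the vector correlator, where the large mass corrections of the usual flavour-breaking sum rules cancel to all orders in $\alpha_s$. A suitable weight removes the dimension-six condensates and isolates the $K\pi$ channel. With isoscalar $e^+e^-$ data, non-strange $\tau$ data and $|V_{us}|$ from $K_{\ell3}$ decays we obtain $(1.364\pm0.029)\%$. Combining the two methods gives $\BR(\tau^-\to\bar K^0\pi^-\nu_\tau)=(0.874\pm0.017)\%$ and $\BR(\tau^-\to K^-\pi^0\nu_\tau)=(0.481\pm0.010)\%$, which nearly halves the previous errors. The sum is $2.7\sigma$ above the measured average, and the difference accounts for about 70\% of the deficit in the inclusive strange width. With the predicted rates the inclusive determination becomes $|V_{us}|=0.2228\pm0.0020$.
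\end{abstract}

\section{Introduction}

The inclusive strange width of the $\tau$ determines $|V_{us}|$~\cite{Gamiz}, and the result has long been low. The theoretical input is now known from lattice QCD~\cite{ETMC}:
\begin{equation}
\frac{\BR(\tau\to X_s\nu_\tau)}{B_e\,|V_{us}|^2}=3.407(22)\,,\qquad B_e\equiv\BR(\tau\to e\bar\nu_e\nu_\tau)\,.
\label{eq:lattice}
\end{equation}
The measured branching ratios in Tab.~\ref{tab:br} then give $|V_{us}|=0.2189(19)$, against $0.2233(5)$ from $K_{\ell3}$ decays and $0.2272(11)$ from unitarity~\cite{HFLAV}. Analyses with other spectral weights give larger values~\cite{weights}. Precise predictions for individual modes would show where the missing rate lies.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
Mode & Measured~\cite{HFLAV} & Ref.~\cite{ACLP} & This work\\
\hline
$K^-\nu_\tau$ & $0.696(10)$ & $0.713(3)$ & $0.716(5)$\\
$\bar K^0\pi^-\nu_\tau$ & $0.838(14)$ & $0.857(30)$ & $0.874(17)$\\
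$K^-\pi^0\nu_\tau$ & $0.432(15)$ & $0.471(18)$ & $0.481(10)$\\
both $K\pi$ modes & $1.270(20)$ & $1.327(48)$ & $1.355(25)$\\
\hline
$X_s^-\nu_\tau$ & $2.908(48)$ & $2.965(66)$ & $3.013(52)$\\
\hline
\end{tabular}
\caption{\it Strange branching ratios in \%. In the last two columns the total includes the measured values of the modes that are not predicted.}
\label{tab:br}
\end{table}

Antonelli, Cirigliano, Lusiani and Passemar~\cite{ACLP} predicted the three leading modes from kaon decays. To our knowledge their $K\pi$ results are still the most precise ones. Other form factor analyses either have a larger model error~\cite{JPP} or use the measured branching ratio as input~\cite{FF}. The limiting input is the slope $\lambda_+'$ of the vector form factor. Its error of $0.4\times10^{-3}$ changes the rate at the $K^*$ peak by $2\,\delta\lambda_+'\,m_{K^*}^2/m_\pi^2\simeq3.3\%$.

Here we fix the normalization of the $K\pi$ spectrum in a different way, using:
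(i) a sum rule that expresses a moment of the strange vector spectral function through non-strange ones;
(ii) the isovector spectral function from $\tau$ decays and the isoscalar one from $e^+e^-$ annihilation;
(iii) the shape, but not the normalization, of the $\tau\to K\pi\nu_\tau$ spectrum.

The method has several precursors. Spectral sum rules among the $\rho$, $\omega$, $\phi$ and $K^*$ couplings go back to Das, Mathur and Okubo and to Oakes and Sakurai~\cite{DMO}. The flavour combination is that of the Gell-Mann--Okubo formula, and the three correlators in it have been studied in chiral perturbation theory~\cite{ABT}. The difference of the isovector and isoscalar correlators has been used to determine $m_s$, and the importance of $\rho$--$\omega$ mixing was recognized there~\cite{Narison}. The closest work is Maltman's~\cite{Maltman}. He showed that adding $e^+e^-$ data to the inclusive $V+A$ sum rule for $|V_{us}|$ cancels its leading mass corrections. We take this idea from him. What we add is a purely vector sum rule with a weight that isolates $K\pi$, and the resulting prediction.

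Section~\ref{sec:K} updates the prediction for $\tau\to K\nu_\tau$. Section~\ref{sec:Kpi} derives and evaluates the sum rule. Section~\ref{sec:Vus} turns to $V_{us}$, and Section~\ref{sec:concl} concludes. We perform no new fit to binned data. All numbers follow from published integrals and parameters by the elementary quadratures described in the appendices.

\section{$\tau\to K\nu_\tau$ from the $K_{\mu2}$ rate}
\label{sec:K}

Lepton universality gives the standard relation
\begin{equation}
\BR(\tau\to K\nu_\tau)=\frac{m_\tau^3}{2m_Km_\mu^2}
\left(\frac{1-m_K^2/m_\tau^2}{1-m_\mu^2/m_K^2}\right)^2\frac{\tau_\tau}{\tau_K}\,
(1+\delta R_{\tau/K})\,\BR(K_{\mu2})\,.
\end{equation}
We take $\tau_\tau=290.3(5)$~fs, $\tau_K=12.38(2)$~ns and $\BR(K_{\mu2})=63.56(11)\%$~\cite{PDG}, together with $\delta R_{\tau/K}=0.97(58)\%$~\cite{Arroyo}. Then
\begin{equation}
\BR(\tau\to K\nu_\tau)=(0.716\pm0.005)\%\,.
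\label{eq:BK}
\end{equation}
This is only an update. Its error is larger than in Ref.~\cite{ACLP} because Ref.~\cite{Arroyo} assigns a larger error to the radiative correction. We omit the ratio of short-distance factors applied in Ref.~\cite{ACLP}, since $\delta R_{\tau/K}$ is already the complete correction.

\section{$\tau\to K\pi\nu_\tau$ branching ratios from a 27-plet sum rule}
\label{sec:Kpi}

\subsection{Relating $\tau\to K\pi\nu_\tau$ and $e^+e^-\to$ hadrons}

We first set $m_u=m_d=\hat m$ and neglect long-distance QED. Let $V^a_\mu=\bar q\gamma_\mu T^aq$ with $T^a=\lambda^a/\sqrt2$, and define
\begin{equation}
i\int d^4x\,e^{iqx}\vev{T\,V^a_\mu(x)V^b_\nu(0)}
=(q_\mu q_\nu-q^2g_{\mu\nu})\Pi^{(1)}_{ab}(q^2)+q_\mu q_\nu\Pi^{(0)}_{ab}(q^2)\,.
\end{equation}
The sum $\Pi=\Pi^{(1)}+\Pi^{(0)}$ has no kinematic singularity. Its spectral function $\rho={\rm Im}\,\Pi/\pi$ equals $1/4\pi^2$ for free massless quarks. The weak vector correlators are $\Pi_{ud}=\Pi_{33}$ and $\Pi_{us}=\Pi_{44}$. The electromagnetic current is $V^3/\sqrt2+V^8/\sqrt6$, so the isoscalar part of the $R$ ratio is
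\begin{equation}
R_{I=0}(s)=2\pi^2\rho_{88}(s)\,.
\label{eq:R0}
\end{equation}
With $x=s/m_\tau^2$, the vector contribution to the $\tau$ spectrum is~\cite{BNP}
\begin{equation}
\frac{d\BR_{uD}}{ds}=N_D\,(1-x)^2\left[(1+2x)\rho^{(1)}_{uD}+\rho^{(0)}_{uD}\right],\qquad
N_D=\frac{12\pi^2S_{\rm EW}|V_{uD}|^2B_e}{m_\tau^2}\,,
\label{eq:spectrum}
\end{equation}
where $D=d,s$ and $S_{\rm EW}=1.0201$.

The symmetric tensor $\Pi_{ab}$ contains the $SU(3)$ representations $\mathbf1$, $\mathbf8$ and $\mathbf{27}$. The first two parts are proportional to $\delta_{ab}$ and $d_{ab8}$, and $d_{338}:d_{448}:d_{888}=2:-1:-2$. Both therefore drop out of
\begin{equation}
\Pi_{27}\equiv\Pi_{us}-\tfrac14\Pi_{33}-\tfrac34\Pi_{88}\,.
\label{eq:Pi27}
\end{equation}
For any of these correlators and any polynomial $w$, Cauchy's theorem gives
\begin{equation}
I\equiv\int_0^{m_\tau^2}ds\,w(x)\rho(s)=-\frac1{2\pi i}\oint_{|s|=m_\tau^2}ds\,w(x)\Pi(s)\,.
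\label{eq:FESR}
\end{equation}

We require three properties of $w$. A double zero at $x=1$ suppresses duality violations. A vanishing $x^2$ term removes the dimension-six condensates. A further zero near the $K^*(1410)$, where the strange vector channels other than $K\pi$ are concentrated, makes their contribution nearly cancel. The quartic
\begin{equation}
w(x)=1-2.4\,x+3.2\,x^3-1.8\,x^4=(1-x)^2(1-0.4\,x-1.8\,x^2)
\label{eq:w}
\end{equation}
has these properties, with its simple zero at $s=2.03\GeV^2$. Its ratio to the kinematic weight is
\begin{equation}
g(x)=\frac{w(x)}{(1-x)^2(1+2x)}=\frac14-0.9\,x+\frac{3}{4(1+2x)}\,.
\label{eq:g}
\end{equation}

Only the vector current produces $K\pi$. Let $B_{K\pi}$ be the sum of the two branching ratios and $f_S$ its $S$-wave fraction. By Eq.~(\ref{eq:spectrum}), a $P$-wave event enters $N_sI_{us}$ with weight $g$ and an $S$-wave event with weight $(1+2x)g$. Hence $K\pi$ contributes $\hat g\,B_{K\pi}/N_s$ to $I_{us}$, where
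\begin{equation}
\hat g=\vev{g}_{K\pi}+f_S\vev{2xg}_S\,.
\label{eq:ghat}
\end{equation}
The averages are over the normalized total and $S$-wave spectra. Writing $I_{\rm rest}$ for the contribution of all other strange vector channels, we arrive at
\begin{equation}
B_{K\pi}=\frac{N_s}{\hat g}\left[\frac14I_{33}+\frac34I_{88}+I_{27}-I_{\rm rest}\right].
\label{eq:master}
\end{equation}

Equation~(\ref{eq:master}) is exact in isospin-symmetric QCD. The first two terms in the bracket are measured. The last two have to be estimated, but we will find that they are at most of order 1\% of the total.

\subsection{The 27-plet correlator}

\subsubsection{Cancellation of the leading corrections}

We evaluate $I_{27}$ with the operator product expansion (OPE), $\Pi=\sum_DC_D/Q^D$ with $Q^2=-s$. Apart from logarithms in the $C_D$, Eqs.~(\ref{eq:FESR}) and (\ref{eq:w}) give
\begin{equation}
I_{27}=C_2+\frac{2.4\,C_4}{m_\tau^2}-\frac{3.2\,C_8}{m_\tau^6}-\frac{1.8\,C_{10}}{m_\tau^8}\,.
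\label{eq:I27ope}
\end{equation}

Treat the quark mass matrix $M$ as a $(\mathbf3,\bar{\mathbf3})$ spurion. In a mass-independent scheme the Wilson coefficients respect $SU(3)_L\times SU(3)_R$. Up to dimension four, and apart from negligible $O(m_s^4)$ terms, the operators that can appear are $1$, $G^2$, $M\otimes M^\dagger$ and $M\otimes\bar qq$.

The first two are singlets. In the last two, contracting either pair of chiral indices leaves a $3\times3$ matrix, which contains only $\mathbf1$ and $\mathbf8$. None of these terms contributes to $\Pi_{27}$, at any order in $\alpha_s$ and for connected and disconnected diagrams alike. This removes the massless series, the gluon condensate, the large $m_s^2$ series and the leading $m_s\vev{\bar ss}$ term.

Only the $(\mathbf8,\mathbf8)$ structure ${\rm Tr}(T^aMT^bM^\dagger)$ remains, together with its analogue in which one mass matrix is replaced by the quark condensate. For $a=b=4,3,8$ the trace equals $m_s\hat m$, $\hat m^2$ and $(\hat m^2+2m_s^2)/3$. The combination (\ref{eq:Pi27}) of these is $-(m_s-\hat m)^2/2$.

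The coefficients of these two structures can be read from the mixed terms in the correlator of $\bar q_i\gamma_\mu q_j$ with $i\neq j$. With $a=\alpha_s(Q^2)/\pi$, these terms are~\cite{BNP,mass,Maltman}
\begin{equation}
-\frac{3\,m_im_j}{2\pi^2Q^2}\left(\frac a3+4.38\,a^2+44.9\,a^3\right)
+\frac{m_j\vev{\bar q_iq_i}+m_i\vev{\bar q_jq_j}}{Q^4}\left(\frac43a+\frac{59}6a^2\right).
\end{equation}
For $\Pi_{27}$ we therefore have
\begin{align}
C_2&=\frac{3(m_s-\hat m)^2}{4\pi^2}\left(\frac a3+4.38\,a^2+44.9\,a^3\right),\label{eq:C2}\\
C_4&=(m_s-\hat m)\left(\vev{\bar uu}-\vev{\bar ss}\right)\left(\frac43a+\frac{59}6a^2\right).\label{eq:C4}
\end{align}
Both are products of two flavour differences, and both vanish at order $\alpha_s^0$.

\subsubsection{Size of the remaining terms}

We use $a(m_\tau^2)=0.100$, $m_s(m_\tau^2)=97$~MeV and $m_s/\hat m=27.3$~\cite{PDG}. Contributions to $I_{27}$ are quoted in units of $10^{-3}\GeV^2$.

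{\it Dimension two.} The contour integral turns the series in Eq.~(\ref{eq:C2}) into
\begin{equation}
a/3+6.9\,a^2+107\,a^3=0.033+0.069+0.107
\end{equation}
(Appendix~\ref{app:ope}). Its prefactor is $0.66$. The terms are small but do not decrease, so we assign a 100\% error and obtain $0.14(14)$.

{\it Dimension four.} The Gell-Mann--Oakes--Renner relation gives $(m_s-\hat m)\vev{\bar uu}=-2.03\times10^{-3}\GeV^4$. We take $\vev{\bar ss}/\vev{\bar uu}=1.0(2)$, which covers the traditional value $0.8$ and the lattice value $1.08(16)$~\cite{McNeile}. The contribution is $0.00(7)$.

{\it Higher dimensions.} Dimension six enters only through $O(\alpha_s)$ logarithms, which we neglect. For the full $ud$ vector correlator, fits give $C_8$ between about $0.005$ and $0.015\GeV^8$~\cite{ALEPH,Boito}. We take the larger value, and allow $|C_{10}|=0.03\GeV^{10}$.

We assume that the 27-plet parts are 10\% of these, the square of a typical $SU(3)$ breaking of 30\%. Chiral logarithms are of the same size. At one loop an $(\mathbf8,\mathbf8)$ condensate is multiplied by $1-3\mu_\pi-6\mu_K-3\mu_\eta$, $1-8\mu_\pi-4\mu_K$ and $1-12\mu_K$ for flavour indices $4$, $3$ and $8$, where $\mu_P=m_P^2\ln(m_P^2/\mu^2)/(32\pi^2F_\pi^2)$. Its 27-plet fraction is thus $|4\mu_K-3\mu_\eta-\mu_\pi|\simeq0.08$. The last two terms of Eq.~(\ref{eq:I27ope}), added in quadrature, give $0.00(16)$.

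{\it Duality violations.} These add $-\int_{m_\tau^2}^\infty ds\,w\,\rho^{\rm DV}$ to the OPE result. The $ud$ vector data are described by
\begin{equation}
\rho^{\rm DV}=A\,e^{-\gamma(s-m_\tau^2)}\sin(\varphi+\beta s)\,,
\end{equation}
with $A\simeq0.005$ and $|\gamma-i\beta|\simeq3.8\GeV^{-2}$~\cite{Boito}. Repeated integration by parts bounds the integral, for any phase, by
\begin{equation}
A\sum_{n=2}^4\frac{|w^{(n)}(1)|}{m_\tau^{2n}\,|\gamma-i\beta|^{n+1}}=A\times0.0086\GeV^2\,.
\end{equation}
We take $A=0.01$, as if the oscillations of the three terms in Eq.~(\ref{eq:Pi27}) added in phase. This gives $0.00(9)$.

Altogether,
\begin{equation}
I_{27}=(0.14\pm0.24)\un\,.
\label{eq:I27}
\end{equation}

\subsection{Non-strange spectral integrals}

\subsubsection{The isovector integral from $\tau$ decays}

The ALEPH data~\cite{ALEPH} give $R_{\tau,V}=\BR_{ud}/B_e=1.782(9)$ and the normalized moments
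\begin{equation}
\vev{(1-x)x^l}=0.71726(164),\ \ 0.16911(42),\ \ 0.05313(37),\ \ 0.02254(26)
\end{equation}
for $l=0,\dots,3$. Hence $\vev{x^n}=0.28274,\ 0.11363,\ 0.06050,\ 0.03796$ for $n=1,\dots,4$.

These moments fix $\vev g$ without a model of the spectrum. With $p(x)=(x-0.2)(x-0.6)$ one has the identity
\begin{equation}
\frac{0.5929}{1+2x}=0.5785-0.965\,x+1.05\,x^2-0.5\,x^3+\frac{p(x)^2}{1+2x}\,.
\end{equation}
The cubic averages to $0.39472$. The last term averages to a number between $\vev{p^2}/3$ and $\vev{p^2}=0.00127$. It follows that $\vev{1/(1+2x)}=0.6672(7)$ and $\vev g=0.4959(5)(23)$, where the second error is experimental. Using $|V_{ud}|=0.9737$ and the published correlations,
\begin{equation}
I_{33}=\frac{m_\tau^2\,R_{\tau,V}\,\vev g}{12\pi^2S_{\rm EW}|V_{ud}|^2}=(24.36\pm0.13)\un\,.
\label{eq:I33}
\end{equation}
The conflicting measurements of $e^+e^-\to\pi^+\pi^-$ do not enter.

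\subsubsection{The isoscalar integral from $e^+e^-$ annihilation}

The isoscalar cross sections have been integrated accurately for the muon anomalous magnetic moment,
\begin{equation}
a_\mu=\left(\frac{\alpha m_\mu}{3\pi}\right)^2\int\frac{ds}{s^2}\,\hat K(s)R(s)\,.
\end{equation}
Let $a_c$ be the contribution of channel $c$ in units of $10^{-10}$. Equation~(\ref{eq:R0}) gives
\begin{equation}
I_{88}=0.757\times10^{-3}\GeV^{-2}\sum_ca_c\bar h_c\,,\qquad
h(s)=\frac{s^2\,w(x)}{\hat K(s)}\,\theta(m_\tau^2-s)\,,
\end{equation}
where $\bar h_c$ is the mean of $h$ over the $a_\mu$ integrand of that channel. About 95\% of the sum comes from the $\omega$ and $\phi$ region, so coarse information on the shapes is enough. Table~\ref{tab:I88} lists the inputs, and Appendix~\ref{app:ee} derives the $\bar h_c$. The result is
\begin{equation}
I_{88}=(18.83\pm0.28)\un\,.
\label{eq:I88}
\end{equation}

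\begin{table}[t]
\centering
\begin{tabular}{lrrrc}
\hline
Channel & $a_c$ & $\bar h_c$ [GeV$^4$] & $a_c\bar h_c$ & Source of $a_c$\\
\hline
$3\pi$, $\sqrt s<1.1$ GeV & $42.96(46)$ & $0.257(4)$ & $11.04(21)$ & \cite{SND}\\
$3\pi$, $\sqrt s>1.1$ GeV & $2.99(16)$ & $0.083(20)$ & $0.25(6)$ & \cite{SND,BaBar}\\
removal of $\rho$--$\omega$ mixing & $2.68(70)$ & $0.237$ & $0.63(17)$ & \cite{HHKS}\\
other $\omega$ decays & $4.5(3)$ & $0.237$ & $1.07(7)$ & Sec.~\ref{sec:IB}\\
$K\bar K$, $\sqrt s<1.05$ GeV & $30.28(41)$ & $0.358$ & $10.84(15)$ & \cite{KNT,Stamen}\\
$K\bar K$, $\sqrt s>1.05$ GeV & $5.79$ & $0.217(20)$ & $1.26(12)$ & \cite{KNT,Stamen}\\
removal of $K\bar K$ with $I=1$ & $-0.85(10)$ & $0.10(6)$ & $-0.09(5)$ & \cite{BGMP}\\
radiative $\phi$ decays & $0.55(10)$ & $0.358$ & $0.20(4)$ & Sec.~\ref{sec:IB}\\
$K\bar K\pi$, $5\pi$, $\eta3\pi$, $\eta\omega$, $\eta\phi$ & $5.12(24)$ & $-0.062(25)$ & $-0.32(13)$ & \cite{KNT,BGMP}\\
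$K\bar K\pi\pi$ & $0.97(97)$ & $-0.01(1)$ & $-0.01(1)$ & \cite{KNT}\\
\hline
Sum & & & $24.87(37)$ &\\
\hline
\end{tabular}
\caption{\it Contributions to the isoscalar integral. The error of the total $K\bar K$ integral, added linearly over the two charge modes, is assigned to the $\phi$ region.}
\label{tab:I88}
\end{table}

\subsubsection{A test at first order in flavour breaking}

The same inputs give $I_{33}-I_{88}=5.5(3)\un$. In this difference the mass corrections do not cancel, and the OPE predicts
\begin{align}
I_{33}-I_{88}&=\frac{m_s^2}{\pi^2}\left(1+6.2\,a+62\,a^2+665\,a^3\right)
+\frac{3.2}{m_\tau^2}\left(1+\frac a3+\frac{11}2a^2\right)\left(\hat m\vev{\bar uu}-m_s\vev{\bar ss}\right)\nonumber\\
&=(5.0\pm0.8)\un\,.
\label{eq:octet}
\end{align}
The error combines the last term of the series with the uncertainty of $\vev{\bar ss}$. The agreement checks the normalizations and excludes very large higher-dimensional terms. It is not precise enough to verify the error in Eq.~(\ref{eq:I27}).

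\subsection{Strange spectral integrals}

\subsubsection{Shape of the $K\pi$ spectrum}

We use Belle's default description of the $K_S\pi^-$ spectrum~\cite{Belle}, only as an interpolation of the data. Appendix~\ref{app:Kpi} gives $\vev g_{K\pi}=0.498(3)$, which we use for both charge modes.

The $S$-wave term in Eq.~(\ref{eq:ghat}) is small. The Belle fit has $f_S=0.05$ and $\vev{2xg}_S=0.24$. The dispersive scalar form factor gives an $S$-wave branching ratio of $3.9\times10^{-4}$~\cite{JPP}, that is $f_S=0.03$. It also contains the $K_0^*(1430)$, which lies near the zero of $g$ and lowers the average. With $f_S=0.04(1)$ and $\vev{2xg}_S=0.22(3)$ we find
\begin{equation}
\hat g=0.507\pm0.004\,.
\label{eq:ghatnum}
\end{equation}

\subsubsection{The other vector channels}

The $K\eta$ mode has a branching ratio of $0.0155\%$~\cite{HFLAV} and a mean mass near $1.3$~GeV, where $g\simeq0.12$. It adds $0.05\un$ to $I_{\rm rest}$.

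The vector parts of $K\pi\pi$ and $K3\pi$ are poorly known, so here we need a model. We let their spectral function rise from the $K^*\pi$ threshold $s_t=1.06\GeV^2$ to the parton value,
\begin{equation}
\rho(s)=\frac1{4\pi^2}\min\left[1,\left(\frac{s-s_t}{s_p-s_t}\right)^n\right].
\end{equation}
We vary $n$ from $3/2$, the power for a two-body $P$ wave, to $3$. The non-strange multi-hadron spectral function reaches the parton value near $2\GeV^2$~\cite{ALEPH}. The strange thresholds are higher, so we vary $s_p$ upwards from there:
\begin{center}
\begin{tabular}{lccccc}
\hline
$(n,\ s_p/{\rm GeV}^2)$ & $(3/2,\,2.03)$ & $(3/2,\,2.6)$ & $(2,\,2.3)$ & $(3,\,2.03)$ & $(3,\,2.6)$\\
$\int ds\,w\rho$ [$10^{-3}\GeV^2$] & $+0.20$ & $-0.02$ & $-0.09$ & $-0.12$ & $-0.19$\\
\hline
\end{tabular}
\end{center}
These shapes correspond to branching ratios from $0.08\%$ to $0.24\%$. An additional peak at the $K^*(1410)$ would have little effect, because it sits at the zero of $w$.

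Including $K\eta$, the values range from $-0.14$ to $+0.25$, and the middle shape gives $-0.04$. We take half the range as the error and adopt
\begin{equation}
I_{\rm rest}=(0.0\pm0.2)\un\,.
\label{eq:rest}
\end{equation}

\subsection{Electromagnetic and isospin-breaking effects}
\label{sec:IB}

Away from the isospin limit the $e^+e^-$ cross section also contains the mixed spectral function $\rho_{38}$, which must be removed. It is enhanced by $\rho$--$\omega$ mixing. In the $3\pi$ channel this mixing contributes $-2.68(70)\times10^{-10}$ to $a_\mu$~\cite{HHKS}, and Tab.~\ref{tab:I88} subtracts it.

Conversely, the radiative and $\pi\pi$ decays of the $\omega$ carry part of its pole strength and must be counted in $\rho_{88}$. They amount to $0.112(4)$ of the $3\pi$ mode~\cite{PDG}. We apply this factor to the $\omega$ share of the $3\pi$ integral, which is $37.3+2.7$ after the mixing correction. In the same way we add $1.5\%$ of the $\phi$ contribution for its radiative decays. This avoids the $\pi^0\gamma$ and $\eta\gamma$ cross sections, in which the two isospins interfere.

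The other effects are small, because each integral in Eq.~(\ref{eq:FESR}) is inclusive and is controlled by the scale $m_\tau$. Coulomb factors and threshold shifts mainly move strength between channels. Replacing $\hat m$ by $m_u$ in the dimension-four term of $\Pi_{us}$ changes $I_{us}$ by $0.1\%$. QED corrections beyond $S_{\rm EW}$ are of order $\alpha/\pi=0.2\%$. We assign $0.4\%$ to these effects and to the remainder of $\rho_{38}$.

\subsection{Branching ratios}

With $B_e=17.815(23)\%$ and the $K_{\ell3}$ value $|V_{us}|=0.2233(5)$~\cite{HFLAV}, one has $N_s=0.3399\GeV^{-2}$. The bracket in Eq.~(\ref{eq:master}) is
\begin{equation}
(6.09+14.12+0.14-0.00)\un=20.35\un\,.
\end{equation}
The sum rule therefore predicts
\begin{equation}
B_{K\pi}=(1.364\pm0.029)\%\,,
\label{eq:BSR}
\end{equation}
with the error budget of Tab.~\ref{tab:err}. The result is proportional to $|V_{us}|^2$.

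\begin{table}[t]
\centering
\begin{tabular}{ccccccccccc}
\hline
$I_{88}$ & $I_{33}$ & $\hat g$ & $N_s$ & $D=2$ & $D=4$ & $D\ge8$ & DV & $I_{\rm rest}$ & IB & Total\\
\hline
1.04 & 0.16 & 0.79 & 0.47 & 0.69 & 0.34 & 0.79 & 0.44 & 0.98 & 0.40 & 2.1\\
\hline
\end{tabular}
\caption{\it Relative errors of Eq.~(\ref{eq:BSR}) in \%, added in quadrature. DV denotes duality violations and IB the effects of Sec.~\ref{sec:IB}. The entries from $D=2$ to IB are theoretical estimates, not bounds.}
\label{tab:err}
\end{table}

The $3\pi$ integrals of SND and BaBar agree closely, but that of Belle~II is about $6.5\%$ larger~\cite{BelleII}. Using it alone would raise Eq.~(\ref{eq:BSR}) by about $2\%$, further away from the measured branching ratios.

Equation~(\ref{eq:BSR}) agrees within $0.7\sigma$ with the value $(1.327\pm0.048)\%$ of Ref.~\cite{ACLP}. The dominant error of the latter comes from the $K_{\ell3}$ slope, which we have not used. The two results share only the $K_{\ell3}$ normalization and the Belle line shape, and we neglect this correlation. Their weighted mean is
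\begin{equation}
B_{K\pi}=(1.355\pm0.025)\%\,.
\label{eq:Bcomb}
\end{equation}

To separate the charge modes we use the ratio $\BR(K^-\pi^0)/\BR(\bar K^0\pi^-)=0.5495(78)$ implied by Ref.~\cite{ACLP}. The form factor error cancels in this ratio, and we have kept the isospin, electromagnetic and kaon-rate errors. We find
\begin{align}
\BR(\tau^-\to\bar K^0\pi^-\nu_\tau)&=(0.874\pm0.017)\%\,,\\
\BR(\tau^-\to K^-\pi^0\nu_\tau)&=(0.481\pm0.010)\%\,.
\end{align}
These lie $1.6\sigma$ and $2.7\sigma$ above the measured averages, and their sum lies $2.7\sigma$ above. The preliminary BaBar result $\BR(K^-\pi^0\nu_\tau)=0.505(15)\%$~\cite{prelim}, which is not in the average, is $1.3\sigma$ above our prediction.

\section{Consequences for the inclusive determination of $V_{us}$}
\label{sec:Vus}

Equations~(\ref{eq:BK}) and (\ref{eq:Bcomb}) give $B_3=(2.071\pm0.025)\%$ for the three leading modes. The measured sum of all other strange modes is $(0.942\pm0.045)\%$. Its error is the one implied by Ref.~\cite{ACLP}, which includes the experimental correlations; subtraction in quadrature in Tab.~\ref{tab:br} would give $0.042\%$. Thus
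\begin{equation}
\BR(\tau\to X_s\nu_\tau)=(3.013\pm0.052)\%\,,
\end{equation}
and Eq.~(\ref{eq:lattice}) yields
\begin{equation}
|V_{us}|=0.2228\pm0.0019_{\rm BR}\pm0.0007_{\rm lat}\,.
\label{eq:Vus}
\end{equation}
With the OPE input used in Refs.~\cite{ACLP,HFLAV} in place of the lattice result, the value is $0.2223(19)(10)$. Reference~\cite{ACLP} found $0.2207(27)$. Equation~(\ref{eq:Vus}) is $1.9\sigma$ below the unitarity value.

As in Ref.~\cite{ACLP}, this determination is not independent of kaon decays, since they normalize $B_3$. It is also no more precise than the determination from measured rates alone, because the modes that are not predicted dominate both errors.

Its content is best seen as a test of those modes. For $|V_{us}|=0.2233$, Eq.~(\ref{eq:lattice}) requires a total of $3.026\%$. This leaves $(0.955\pm0.032)\%$ for the other modes, in agreement with the measured $(0.942\pm0.045)\%$. The measured total falls short by $0.118$ percentage points. At central values, $0.085$ of this is in $K\pi$, $0.020$ in $K$ and $0.013$ in all other modes together.

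\section{Conclusion}
\label{sec:concl}

The 27-plet part of the vector correlator has a strongly suppressed OPE. With the weight (\ref{eq:w}), this relates the $\tau\to K\pi\nu_\tau$ rate to the measured $\rho$, $\omega$ and $\phi$ spectra. The resulting prediction has an estimated error of $2.1\%$, compared with $3.6\%$ for the extrapolation from $K_{\ell3}$ decays. The two methods agree, and together they give
\begin{align*}
\BR(\tau^-\to\bar K^0\pi^-\nu_\tau)&=(0.874\pm0.017)\%\,,\\
\BR(\tau^-\to K^-\pi^0\nu_\tau)&=(0.481\pm0.010)\%\,,\\
B_3&=(2.071\pm0.025)\%\,.
\end{align*}
The previous result for the last quantity was $(2.040\pm0.048)\%$. With the new values the inclusive determination is $|V_{us}|=0.2228\pm0.0020$.

These results point to the $K\pi$ modes as the main source of the low inclusive $|V_{us}|$, and a 1\% measurement of either mode would test this. The prediction can be sharpened by integrating the binned $e^+e^-$ and $K\pi$ data directly with our weight, and by measuring the vector parts of the $K\pi\pi$ and $K3\pi$ spectra.

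\appendix

\section{Contour integrals of the mass terms}
\label{app:ope}

Let $L=\ln(Q^2/m_\tau^2)$ and $w=\sum_nw_nx^n$. A term $L^k/Q^2$ in $\Pi$ contributes to Eq.~(\ref{eq:FESR}) the amount
\begin{equation}
\ell_k=\frac1{2\pi}\int_{-\pi}^\pi d\theta\,(i\theta)^k\,w(-e^{i\theta})\,.
\end{equation}
One finds $\ell_0=1$ and, with sums over $n\ge1$,
\begin{equation}
\ell_1=\sum\frac{w_n}n=-1.783\,,\quad
\ell_2=-\frac{\pi^2}3-2\sum\frac{w_n}{n^2}=1.024\,,\quad
\ell_3=-\pi^2\ell_1+6\sum\frac{w_n}{n^3}=3.74\,.
\end{equation}
A series $F(Q^2)/Q^2$ thus gives $\sum_k(\ell_k/k!)\,d^kF/dL^k$ at $L=0$. The derivatives follow from
\begin{equation}
\frac{da}{dL}=-\frac94a^2-4a^3\,,\qquad \frac{d\ln m^2}{dL}=-2a-7.583\,a^2-24.84\,a^3\,.
\end{equation}
For Eq.~(\ref{eq:C2}) the coefficient of $a^2$ becomes $4.38-1.417\,\ell_1=6.9$. That of $a^3$ becomes $44.9-32.4\,\ell_1+4.60\,\ell_2=107$.

The dimension-two term of $\Pi_{33}-\Pi_{88}$ is $m_s^2(1+\frac83a+24.0\,a^2+247\,a^3)/(\pi^2Q^2)$~\cite{BNP,mass}. The same steps turn it into the series in Eq.~(\ref{eq:octet}).

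\section{Channel averages for the isoscalar integral}
\label{app:ee}

With $r=m_\mu^2/s$, the kernel is given to sufficient accuracy by
\begin{equation}
\hat K=1+\left(\tfrac{25}4+3\ln r\right)r+\left(\tfrac{291}{10}+18\ln r\right)r^2+\left(\tfrac{624}5+84\ln r\right)r^3\,.
\end{equation}
Define $y=s/\hat K(s)$, and $H(y)=\int_{y_0}^yh\,dy'$ with $y_0$ the value at $\sqrt s=1.05$~GeV. In GeV units:
\begin{center}
\small
\begin{tabular}{c|ccccccccccc}
\hline
$\sqrt s$ & $m_\omega$ & $m_\phi$ & 1.05 & 1.1 & 1.2 & 1.3 & 1.4 & 1.5 & 1.6 & 1.7 & $m_\tau$\\
\hline
$y$ & 0.697 & 1.136 & 1.201 & 1.311 & 1.545 & 1.800 & 2.074 & 2.367 & 2.681 & 3.014 & 3.285\\
$h$ & 0.237 & 0.358 & 0.359 & 0.351 & 0.292 & 0.178 & 0.034 & $-0.088$ & $-0.125$ & $-0.055$ & 0\\
$H$ & & & 0 & 0.039 & 0.116 & 0.176 & 0.205 & 0.196 & 0.160 & 0.128 & 0.122\\
\hline
\end{tabular}
\end{center}

Reference~\cite{KNT} lists for each channel both $a_c$ and the contribution $\Delta_c$ to $10^4\Delta\alpha_{\rm had}(M_Z^2)$. The integrals extend to $\sqrt s=1.937$~GeV, where $y=3.88$. The ratio of the two kernels is proportional to $y$, so the mean of $y$ is known:
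\begin{equation}
\bar y_c=\frac{\Delta_c}{0.11569\,a_c}\,.
\end{equation}

{\it $3\pi$ above 1.1 GeV.} The cross section is roughly flat up to about $1.7$~GeV and then falls~\cite{BaBar}. A constant $4.4$~nb between $1.10$ and $1.75$~GeV reproduces $a_c=2.99$ and gives $\bar h=0.083$ and $\bar y=2.11$. We assign $\bar h$ an error of $0.02$.

{\it $3\pi$ below 1.1 GeV.} We compare two estimates. A narrow resonance contributes in proportion to $\Gamma_{ee}\BR_{3\pi}\hat K/m^3$. The values $\Gamma_{ee}\BR_{3\pi}=0.5698$ and $0.1841$~keV for the $\omega$ and $\phi$~\cite{BaBar} give the $\phi$ a share of $0.132$, and hence $\bar h=0.253$. This estimate misses the excess between the peaks.

Alternatively, we remove the high-energy part from the totals $a_c=46.73$ and $\Delta_c=4.69$ of Ref.~\cite{KNT}. This leaves $\bar y=0.782$, and linear interpolation between the $\omega$ and $\phi$ gives $\bar h=0.261$. We use the mean of the two estimates, with half their difference as the error.

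{\it $K\bar K$.} The totals are $a_c=36.07$ and $\Delta_c=5.14$~\cite{KNT}. Of $a_c$, $30.28$ lies below $1.05$~GeV~\cite{Stamen}, where $h=0.358$ is nearly constant and $\bar y\simeq1.14$. The remaining $5.79$ therefore has $\bar y=1.72$.

In this tail the measured density $da_\mu/dy$ decreases. A decreasing density is a superposition of uniform densities on intervals $[y_0,u]$. The pair $(\bar y,\bar h)$ must then lie in the convex hull of the curve
\begin{equation}
\left(\frac{y_0+u}2,\ \frac{H(u)}{u-y_0}\right),\qquad y_0<u\le3.88\,.
\end{equation}
At $\bar y=1.72$ this gives $0.183\le\bar h\le0.250$. The lower end mixes $u\to y_0$ with $u\simeq2.6$, and the upper end mixes $u\simeq1.5$ with $u=3.88$. A flat distribution over this range has $\bar h=0.217(20)$.

The isovector part of $K\bar K$ is known from $\tau$ decays~\cite{BGMP}. It is centred near $1.35$~GeV, and we take $\bar h=0.10(6)$.

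{\it Higher multiplicities.} The $5\pi$ channels, including $\omega\pi\pi$, give $a_c=1.73$, and $\eta3\pi$, $\eta\omega$ and $\eta\phi$ give $1.42$~\cite{KNT}. The isoscalar part of $K\bar K\pi$ is $2.71-0.74=1.97$~\cite{KNT,BGMP}. Scaling $\Delta_c$ for $K\bar K\pi$ by the same fraction, the three groups together have $\Delta_c=1.72$ and $\bar y=2.90$.

A narrow peak at this mean gives $\bar h=-0.087$, and the widest uniform distribution with this mean gives $-0.037$. We again use the mean and half the difference. The same procedure applied to $K\bar K\pi\pi$, with $\bar y=3.36$, gives $-0.01(1)$. We take the isoscalar fraction of that channel to be $(50\pm50)\%$.

\section{Average over the $K\pi$ spectrum}
\label{app:Kpi}

Up to a constant, the default fit of Ref.~\cite{Belle} is $dN/d\sqrt s=n_P+n_S$, with
\begin{align}
n_P&=(1-x)^2(1+2x)\,\frac{q^3}s\,\left|BW_{K^*(892)}+b\,BW_{K^*(1410)}\right|^2,\\
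n_S&=|1+b|^2\,(1-x)^2\,\frac{3(m_K^2-m_\pi^2)^2\,q}{4m_\kappa^4}\,\left|c\,BW_\kappa\right|^2,\\
BW_R&=m_R^2\left[s-m_R^2+i\,\frac{m_R^2\Gamma_R}{\sqrt s}\left(\frac{q(s)}{q(m_R^2)}\right)^{2\ell+1}\right]^{-1}.
\end{align}
Here $q$ is the kaon momentum in the $K\pi$ rest frame and $\ell$ is the spin of the resonance. The couplings are $b=0.075\,e^{1.44i}$ and $c=1.57$. The masses and widths, in MeV, are $(895.47,\,46.19)$ and $(1414,\,232)$ for the vector states, and we take $(878,\,499)$ for the $\kappa$.

We use the trapezoidal rule with 20~MeV steps between $0.8$ and $1.0$~GeV, and Simpson's rule with steps of 40 to 100~MeV elsewhere, with small end-point corrections. In GeV units:
\begin{center}
\begin{tabular}{lcccc}
\hline
$\sqrt s$ & $<0.8$ & $0.8$--$1.0$ & $1.0$--$1.2$ & $>1.2$\\
\hline
$\int n_P\,d\sqrt s$ & 0.0130 & 0.5842 & 0.0406 & 0.0166\\
$\int n_S\,d\sqrt s$ & 0.0104 & 0.0150 & 0.0068 & 0.0026\\
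fraction of events & 0.0340 & 0.8694 & 0.0688 & 0.0278\\
mean of $g$ & 0.640 & 0.517 & 0.357 & 0.091\\
\hline
\end{tabular}
\end{center}
Hence $\vev g_{K\pi}=0.498$. The $S$ wave alone has almost the same mean, so the $\kappa$ parameters hardly matter.

To estimate the error we vary the first, third and fourth fractions by 20\%, 10\% and 20\%, and the mass scale by 1~MeV. The shifts are $0.0010$, $0.0010$, $0.0023$ and $0.0009$, which add in quadrature to $0.003$.

\end{document}
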